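\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{font={\normalfont},label={(\arabic*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bbF}{\mathbb{F}}

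\title{Finite groups with fused involutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo and Zhu on finite groups whose automorphism group is transitive on the involutions.
A counting argument replaces the classification of $2$-automorphic $2$-groups, Thompson's theorem on $2$-length and the analysis of noncyclic Schur multipliers, and no computer calculation is needed.
For solvable groups the proof is elementary.
It also supplies one exception missing from the original statement: $G/\bfO_{2'}(G)$ can be the binary octahedral group, which has $2$-length $2$.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a finite group $G$ partitions $G$ into orbits, known as \textit{fusion classes}, and elements in the same orbit are called \textit{fused}.
Since automorphisms preserve orders, the involutions make up a union of fusion classes.
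This paper concerns the extreme case.

\begin{problem}\label{prob}
Describe the finite groups with exactly one fusion class of involutions.
\end{problem}

For $2$-groups, the answer consists of the homocyclic, generalized quaternion and Suzuki $2$-groups.
This is the outcome of work by Higman~\cite{Hig}, Shaw~\cite{Shaw}, Gross~\cite{Gross}, Bryukhanova~\cite{Bry}, Wilkens~\cite{Wil}, and Li and Zhu~\cite{LZhu}.
Several results are known under the stronger assumption that the involutions are conjugate.
A solvable group of this kind with more than one involution has $2$-length $1$, by a theorem of Thompson~\cite[Theorem~IX.8.6]{HB}.
The simple groups were listed by Yamaki~\cite{Yam}, and the possible Sylow $2$-subgroups by Li and Zeng~\cite{LZeng}.

Guo and Zhu~\cite[Theorem~1.2]{GZ} recently answered Problem~\ref{prob} for arbitrary finite groups.
Our purpose is to give a simpler proof of their theorem, in the following corrected form.

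\begin{theorem}\label{thm:main}
Let $G$ be a finite group of even order with one fusion class of involutions, and put $\overline G=G/\bfO_{2'}(G)$.
\begin{enumerate}
\item If $G$ is solvable, then either $G$ has $2$-length $1$, so that
\[G=\bfO_{2'}(G).(P{:}R)\]
with $P$ a Sylow $2$-subgroup and $|R|$ odd, or $\overline G$ is the binary octahedral group.
\item If $G$ is nonsolvable, then its involutions are conjugate, $\overline G$ is almost quasisimple, and $\overline G^{(\infty)}$ appears in Table~$\ref{tab}$.
Moreover, $\overline G$ is almost simple or has a unique involution.
\end{enumerate}
\end{theorem}

\begin{table}[htb]
\centering
\caption{The possibilities for $\overline G^{(\infty)}$}\label{tab}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
group & condition\\
\hline
$2.\rmA_7$, $\SL_2(r)$ & $r\geqslant5$ odd\\
\hline
$\PSL_2(r)$ & $r\geqslant 4$\\
$\PSL_3(r)$ & --\\
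$\PSU_3(r)$ & $r\geqslant 3$\\
$\PSL_4(r)$ & $r\equiv5\pmod 8$\\
$\PSU_4(r)$ & $r\equiv3\pmod 8$\\
$\rmG_2(r)$, ${}^3\mathrm{D}_4(r)$ & $r$ odd\\
${}^2\mathrm{B}_2(2^{2a+1})$, ${}^2\rmG_2(3^{2a+1})$ & $a\geqslant1$\\
$\rmA_7$, $\mathrm{M}_{11}$, $\mathrm{M}_{22}$, $\mathrm{M}_{23}$, $\mathrm{J}_1$, $\mathrm{J}_3$, $\mathrm{McL}$, $\mathrm{O'N}$, $\mathrm{Th}$, $\mathrm{Ly}$ & --\\
\hline
\end{tabular}
\end{table}

The second alternative in part~(1) is absent from~\cite{GZ}, and the statement is false without it.
The binary octahedral group is a subgroup of order $48$ of the unit quaternions, so $-1$ is its only involution.
It has $\bfO_{2'}=1$ and $\bfO_2\cong\rmQ_8$, with quotient $\rmS_3$, and hence has $2$-length $2$.
It is lost in the proof of~\cite[Theorem~3.4]{GZ}, where Thompson's theorem is applied to a group that may have only one involution.

For the groups in part~(2), Guo and Zhu also quote from the literature the possible extensions $\overline G$ of $\overline G^{(\infty)}$, see~\cite[Theorem~2.4 and Lemma~2.5]{GZ}.
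The last sentence of Theorem~\ref{thm:main} is exactly what is needed to apply those lists, and we do not repeat them.

The main difficulty lies in the case where the involutions generate an elementary abelian group $V$ of order $q\geqslant4$.
In~\cite{GZ} this case requires the classification of $2$-groups recalled above, Thompson's theorem, the solvability of groups with exactly three involutions, all conjugate~\cite{GG3}, an examination of the simple groups whose Schur multiplier has $2$-rank $2$, and several \textsc{Magma} computations, one of which runs through the groups of order $2^7$ and exponent $4$.
We use none of these.
Our starting point is that $q-1$ divides the size of every invariant set of elements of even order.
Applied to a single coset, this shows that $\bfC_G(V)$ has no components when $\bfO_{2'}(G)=1$.
Combined with one quadratic character sum, it then shows that $\bfC_G(V)$ has a normal Sylow $2$-subgroup.
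This argument, given in Section~\ref{sec:central}, is the new part of the proof.

To show that $G/\bfC_G(V)$ has odd order we follow a known route, which studies normalizers of odd order subgroups without fixed vectors.
It appears in Gao and Garonzi~\cite{GG}, who follow Dempwolff, and in~\cite[Lemmas~2.4 and~3.2]{LZeng} and~\cite[Lemmas~3.6 and~3.7]{GZ}.
We give the arguments in full.

Beyond textbook material and the Odd Order Theorem, the proof depends only on Theorems~\ref{thm:simple}--\ref{thm:GW}, the first two of which rest on the classification of finite simple groups.
These results are also used in~\cite{GZ}, except that Theorem~\ref{thm:simple}\,(1) takes the place of a weaker lemma of Yamaki on fusion in simple groups.
None of them is needed when $G$ is solvable.
In particular, we obtain an elementary proof of Thompson's bound on the $2$-length.

\subsection*{Terminology and notation}
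All groups are finite.
We write $\bfO_2(G)$ and $\bfO_{2'}(G)$ for the largest normal subgroups of $2$-power order and of odd order, $\mathrm{E}(G)$ for the product of the components, and $G^{(\infty)}$ for the solvable residual.
As in~\cite{GZ}, \textit{almost quasisimple} means that $G^{(\infty)}$ is quasisimple and $G/\bfZ(G^{(\infty)})$ is almost simple.
Elementary abelian $2$-groups are often written additively, as vector spaces over $\bbF_2$.

\section{Preliminaries}

We begin with the counting principle.
Divisibility arguments of this kind are classical in the study of $2$-groups with fused involutions, compare~\cite{Shaw,Gross}.

\begin{lemma}\label{lem:count}
Suppose that $V=\{x\in G:x^2=1\}$ is a subgroup of $G$ of order $q>1$, and that $\Gamma\leqslant\Aut(G)$ is transitive on the involutions.
\begin{enumerate}
\item Every $\Gamma$-invariant set of elements of even order has size divisible by $q-1$.
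\item The order of every $\Gamma$-invariant $2$-subgroup is a power of $q$.
\item Suppose that $V\leqslant\bfZ(G)$, and that $\Aut(G)$ acts on a set on which $\Inn(G)$ is transitive.
Then the stabilizer in $\Aut(G)$ of a point of this set is transitive on the involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Send each element $x$ of the set in~(1) to the involution of $\langle x\rangle$.
This map commutes with $\Gamma$, so its $q-1$ fibres have the same size.
For~(2), apply~(1) to the nonidentity elements of the subgroup, and recall that $2^n-1$ divides $2^m-1$ only if $n$ divides $m$.
In~(3), $\Aut(G)$ is the product of the stabilizer and $\Inn(G)$, and $\Inn(G)$ is trivial on $V$.
\end{proof}

The next three theorems are the deep results that we quote.
In the first, part~(1) is due to Fried, Guralnick and Saxl~\cite[12.1]{FGS} and part~(2) to Yamaki~\cite[Lemma~1]{Yam}.

\begin{theorem}\label{thm:simple}
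Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item Some conjugacy class of involutions of $S$ is invariant under $\Aut(S)$.
\item If all involutions of $S$ are conjugate, then $S$ is one of the simple groups in Table~$\ref{tab}$.
\end{enumerate}
\end{theorem}

The second is Hering's theorem~\cite{Her} in characteristic $2$, see also~\cite[Appendix~1]{Lie}.

\begin{theorem}\label{thm:hering}
Let $V=\bbF_2^n$, and let $A\leqslant\GL(V)$ be nonsolvable and transitive on the nonzero vectors.
Then $L=A^{(\infty)}$ is quasisimple, and either
\begin{enumerate}
\item $L$ is $\SL_d(r)$, $\Sp_d(r)$ or $\rmG_2(r)$ with $r$ even, and $V$ is its natural module, of dimension $d$, $d$ or $6$ over $\bbF_r$ respectively; or
\item $(L,n)$ is $(\rmA_6,4)$, $(\rmA_7,4)$ or $(\PSU_3(3),6)$.
\end{enumerate}
\end{theorem}

The third is the theorem of Gorenstein and Walter~\cite{GW}.
Here the four-group counts as dihedral.

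\begin{theorem}\label{thm:GW}
Let $G$ be nonsolvable with dihedral Sylow $2$-subgroups and $\bfO_{2'}(G)=1$.
Then $G\cong\rmA_7$, or $\PSL_2(r)\leqslant G\leqslant\mathrm{P\Gamma L}_2(r)$ for some odd $r\geqslant5$.
\end{theorem}

We close the section with the well-known case of a single involution.

\begin{lemma}\label{lem:unique}
Suppose that $\bfO_{2'}(G)=1$ and that $G$ has a unique involution $z$.
\begin{enumerate}
\item If $G$ is solvable, then it has a normal Sylow $2$-subgroup or is the binary octahedral group.
\item If $G$ is nonsolvable, then it is almost quasisimple, and $G^{(\infty)}$ is $2.\rmA_7$ or $\SL_2(r)$ with $r\geqslant5$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $2$-subgroup of $G$ is cyclic or generalized quaternion.

(1) The subgroup $K=\bfO_2(G)$ contains its centralizer, so $G/K$ embeds in $\Out(K)$.
If $K\not\cong\rmQ_8$, then $\Aut(K)$ is a $2$-group and $G=K$.
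If $K\cong\rmQ_8$, then $G/K$ is a subgroup of $\rmS_3$ with $\bfO_2(G/K)=1$.
So either $|G/K|$ is odd, or $G/\langle z\rangle\cong\Aut(\rmQ_8)\cong\rmS_4$.
Of the four central extensions of $\rmS_4$ by a group of order $2$, only the binary octahedral group has a unique involution.

(2) The Sylow $2$-subgroups are not cyclic, by Burnside's transfer theorem, so those of $G/\langle z\rangle$ are dihedral.
The preimage of $\bfO_{2'}(G/\langle z\rangle)$ is the direct product of $\langle z\rangle$ and a normal subgroup of $G$ of odd order, and hence equals $\langle z\rangle$.
By Theorem~\ref{thm:GW}, $G/\langle z\rangle$ is almost simple with solvable residual $\rmA_7$ or $\PSL_2(r)$.
The group $G^{(\infty)}$ has even order, so it contains $z$.
It is therefore the perfect double cover of $\rmA_7$ or of $\PSL_2(r)$.
\end{proof}

\section{Groups with one fusion class of involutions}

\subsection{A reduction}\

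We divide the problem according to whether $\bfO_2(G)$ is trivial, as is done for conjugacy in~\cite[Lemma~2.2]{LZeng}.
The use of Theorem~\ref{thm:simple}\,(1) for almost simple groups follows Guralnick and Robinson~\cite[Theorem~4.2]{GR}.

\begin{lemma}\label{lem:reduction}
Let $G$ have even order and fused involutions, with $\bfO_{2'}(G)=1$.
Then either
\begin{enumerate}
\item $G$ is almost simple, its involutions are conjugate, and $G^{(\infty)}$ is a simple group in Table~$\ref{tab}$; or
\item $\{x\in G:x^2=1\}$ is an elementary abelian subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A characteristic subgroup of even order contains every involution.
If $\bfO_2(G)\neq1$, this applies to $\Omega_1(\bfZ(\bfO_2(G)))$ and gives~(2).

Otherwise the socle $S$ of $G$ is a direct product of nonabelian simple groups, which are permuted by $\Aut(G)$.
An involution with one nontrivial coordinate cannot be fused to an involution with two, so $S$ is simple.
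The class given by Theorem~\ref{thm:simple}\,(1) is invariant under $\Aut(G)$, and so contains all involutions of $G$.
By Theorem~\ref{thm:simple}\,(2), $S$ is in Table~\ref{tab}.
Finally, $G^{(\infty)}=S$ because $\Out(S)$ is solvable.
\end{proof}

\subsection{Groups whose involutions are central and fused}\label{sec:central}\

The goal of this subsection is the following result.

\begin{theorem}\label{thm:central}
Suppose that $\bfO_{2'}(G)=1$, that $G$ has more than one involution, and that the involutions are central and fused.
Then $G$ has a normal Sylow $2$-subgroup.
\end{theorem}

We shall find a normal $2$-subgroup on which squaring is far from injective.
The next lemma says that such a subgroup is already a Sylow subgroup.
It could be read off from the results of Gross and Wilkens~\cite{Gross,Wil}, but it has a short direct proof.

\begin{lemma}\label{lem:square}
Let $P$ be a $2$-group in which $V=\{x\in P:x^2=1\}$ is a central subgroup of order $q\geqslant4$.
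Let $\Inn(P)\leqslant\Gamma\leqslant\Aut(P)$, with $\Gamma$ transitive on the involutions.
If $W\geqslant V$ is a $\Gamma$-invariant subgroup and $W/V$ is elementary abelian of order greater than $q$, then $W=P$.
\end{lemma}

\begin{proof}
Put $U=W/V$.
By Lemma~\ref{lem:count}\,(2), $|U|=q^d$ with $d\geqslant2$.
Squaring induces a map $Q:U\to V$ which vanishes only at $0$, and commutation induces the bilinear map
\[\beta(u,w)=Q(u+w)+Q(u)+Q(w).\]
Both maps commute with $\Gamma$.
As $V$ is central, their values are unchanged when $P$ acts on $U$.

\medskip
\noindent\textbf{Step 1.} \textit{We have $d=2$, and for $0\neq w\in U$ every fibre of $\beta(\,\cdot\,,w):U\to V$ has size $q$.}

By transitivity, $Q$ takes each nonzero value $(q^d-1)/(q-1)$ times.
Hence, for a nontrivial character $\lambda:V\to\{\pm1\}$,
\[s:=\sum_{u\in U}\lambda(Q(u))=1-\frac{q^d-1}{q-1}=-q(1+q+\dots+q^{d-2}).\]
Let $U_0$ be the radical of $\lambda\circ\beta$.
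The usual computation for a quadratic Gauss sum gives
\[s^2=\sum_{w\in U}\lambda(Q(w))\sum_{u\in U}\lambda(\beta(u,w))=|U|\sum_{w\in U_0}\lambda(Q(w)).\]
On $U_0$ the function $\lambda\circ Q$ is a character, and $s\neq0$.
So $s^2=|U||U_0|$, which is a power of $2$.
The odd number $1+q+\dots+q^{d-2}$ must then be $1$.
Thus $d=2$ and $U_0=0$.
Since $\lambda$ was arbitrary, the image of the linear map $\beta(\,\cdot\,,w)$ lies in no hyperplane when $w\neq0$.
This map is therefore onto, and its fibres have size $q$.

\medskip
\noindent\textbf{Step 2.} \textit{We have $\bfC_P(U)=W$.}

Define $W_1$ by $W_1/W=\Omega_1(\bfZ(\bfC_P(U)/W))$.
For $t\in W_1$ and $y\in W$ we have $[y,t]\in V$, and so $[y,t^2]=[y,t]^2=1$.
Hence $t^2\in\bfZ(W)$, and $\bfZ(W)=V$ by Step~1.
Thus $W_1/V$ is elementary abelian.
As $W_1$ is $\Gamma$-invariant, Step~1 applies to it too and gives $|W_1/V|=q^2$.
So $W_1=W$, which forces $\bfC_P(U)=W$.

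\medskip
\noindent\textbf{Step 3.} \textit{We have $P=W$.}

Suppose not.
Then $X=\bfC_U(P)$ is a nonzero $\Gamma$-invariant subspace of $U$, proper by Step~2.
Lemma~\ref{lem:count}\,(2) gives $|X|=q$ and $|P/W|\geqslant q$.
It also shows that the nonzero subspace $\bfC_{U/X}(P)$ is the whole of $U/X$.
Thus $P$ stabilizes every coset of $X$.

Let $t\in P\setminus W$, and use Step~2 to choose $u\in U$ with $w=u+u^t\neq0$.
If $c\in\bfC_U(t)$, then
\[\beta(c,w)=\beta(c,u)+\beta(c^t,u^t)=0.\]
So $|\bfC_U(t)|\leqslant q$ by Step~1, that is, $\bfC_U(t)=X$.
Hence $P/W$ acts semiregularly on $U\setminus X$.
Its orbits there have size at least $q$, so they are cosets of $X$.

Now fix $0\neq x\in X$.
For each of the $q^2-q$ vectors $u\notin X$ we have $Q(u+x)=Q(u)$, that is, $\beta(u,x)=Q(x)$.
Step~1 yields $q^2-q\leqslant q$, contrary to $q\geqslant4$.
\end{proof}

The components of $G$ will be removed by means of an invariant class of involutions.
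For a related use of such classes to prove solvability, see Fine~\cite{Fine}.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Let $V=\{x\in G:x^2=1\}$, a central subgroup of order $q\geqslant4$.

Suppose that $E=\mathrm{E}(G)\neq1$.
Then $Z=\bfZ(E)$ is a $2$-group, and $E/Z=S_1\times\dots\times S_m$ with each $S_i$ nonabelian simple.
For each isomorphism type fix one class as in Theorem~\ref{thm:simple}\,(1).
This gives classes of involutions $\Delta_i\subseteq S_i$ such that every isomorphism $S_i\to S_j$ carries $\Delta_i$ to $\Delta_j$.
So $\Delta_1\times\dots\times\Delta_m$ is a conjugacy class of $E/Z$ which is invariant under $\Aut(G)$.
Let $tZ$ belong to it.
By Lemma~\ref{lem:count}\,(3), the stabilizer of $tZ$ in $\Aut(G)$ is transitive on the involutions of $G$.
All elements of the coset $tZ$ have even order, so $q-1$ divides $|Z|$ by Lemma~\ref{lem:count}\,(1).
This is impossible, as $q-1$ is odd and at least $3$.

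Hence the generalized Fitting subgroup of $G$ is $K=\bfO_2(G)$, and $\bfC_G(K)\leqslant K$.
We may assume that $G$ contains an element $g\neq1$ of odd order, and $g$ then acts nontrivially on $K$.
By the critical subgroup theorem~\cite[Theorem~5.3.11]{Gor}, $g$ acts nontrivially on a characteristic subgroup $T$ of $K$ with $T/\bfZ(T)$ elementary abelian.
Since $T\neq1$ is characteristic in $G$, it contains $V$.
For $x,y\in T$ we have $[x,y]^2=[x^2,y]=1$, so $T/V$ is abelian.
Put $W/V=\Omega_1(T/V)$.

As $g$ centralizes $V$, coprime action shows that it is nontrivial on $T/V$, and hence on $W/V$, see~\cite[Theorems~5.3.2 and~5.2.4]{Gor}.
The squaring map $W/V\to V$ is surjective, because $W>V$ is characteristic and the involutions are fused.
It is not injective, because it is constant on the orbits of $g$.
Therefore $|W/V|>q$.

Let $P$ be a Sylow $2$-subgroup of $G$, so that $W\leqslant P$.
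The stabilizer of $P$ in $\Aut(G)$ leaves $W$ invariant, and is transitive on the involutions by Lemma~\ref{lem:count}\,(3).
Lemma~\ref{lem:square} now shows that $P=W$, which is normal in $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\

What remains is to control the action of $G$ on the subgroup generated by its involutions.
The two lemmas below are needed only when $G$ is nonsolvable.
The first is a form of~\cite[Lemma~3.2]{LZeng} and~\cite[Lemma~3.7]{GZ}.

\begin{lemma}\label{lem:linear}
Let $L$ and $V$ be as in Theorem~$\ref{thm:hering}$, with $(L,n)\neq(\SL_3(2),3)$.
Then $L$ has a subgroup $D$ of odd order such that $\bfC_V(D)=0$ and $|\bfN_L(D)|$ is even.
\end{lemma}

\begin{proof}
Let $g$ be an element of order $3$ in $\SL_2(2)\cong\rmS_3$.
It fixes no nonzero vector of $\bbF_r^2$.
If $L=\Sp_d(r)$, which includes $\SL_2(r)$, let $\SL_2(2)$ act diagonally on $d/2$ orthogonal hyperbolic planes, and take $D=\langle g\rangle$.

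If $L=\SL_d(r)$ with $d\geqslant3$, let $\SL_2(2)$ act on the first summand of $V=\bbF_r^2\oplus\bbF_r^{d-2}$.
Take a Singer cycle $s\in\GL_{d-2}(r)$.
It has odd order $r^{d-2}-1>1$ and fixes no nonzero vector.
Choose $a\in\bbF_r^\times$ with $a^2\det s=1$.
Then $h=aI_2\oplus s$ lies in $L$, has odd order and centralizes $\SL_2(2)$.
Take $D=\langle g,h\rangle$.

In the other cases $L$ contains $L_0=\rmA_6$ or $L_0=\PSU_3(3)\cong\rmG_2(2)'$, and $V$ is a direct sum of faithful $\bbF_2L_0$-modules of dimension $4$ or $6$ respectively.
Let $D$ be a Sylow $3$-subgroup of $L_0$.
It has order $9$ or $27$, and its normalizer in $L_0$ has order $36$ or $216$.
For each summand $V_0$, the group $D$ is faithful on the complement $[V_0,D]$ of $\bfC_{V_0}(D)$.
Since $9\nmid|\GL_3(2)|$ and $27\nmid|\GL_5(2)|$, it follows that $\bfC_{V_0}(D)=0$.
\end{proof}

The second lemma deals with the excluded group.
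It is a consequence of a theorem of Alperin~\cite{Alp}, as noted in~\cite[Lemma~3.3]{LZeng}, but we prove it directly.
The comparison of $V$ with its dual through squares and commutators occurs in~\cite{LZhu}.
The idea of splitting over $\rmA_4$ comes from~\cite[Lemma~3.8]{GZ}, where the cohomology group is found by computer.

\begin{lemma}\label{lem:GL3}
Let $V$ be an elementary abelian normal subgroup of $G$ of order $8$.
If $K=\bfC_G(V)$ is a $2$-group and $G/K\cong\GL_3(2)$, then $G$ has an involution outside $V$.
\end{lemma}

\begin{proof}
Suppose that $V$ contains every involution.
The irreducible $\bbF_2\GL_3(2)$-modules are $\bbF_2$, $V$, $V^*$ and the Steinberg module $\mathrm{St}$ of dimension $8$.
They satisfy
\[\End(V)\cong\bbF_2\oplus\mathrm{St}\qquad\text{and}\qquad\Lambda^2V\cong V^*\not\cong V.\]
By Lemma~\ref{lem:count}\,(2) with $\Gamma=\Inn(G)$, every chief factor of $G$ inside $K$ has dimension divisible by $3$, and so is $V$ or $V^*$.

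Let $B$ be maximal among the abelian normal subgroups of $G$ with $V\leqslant B\leqslant K$, and put $B_i=\{b^{2^i}:b\in B\}$.
The last nontrivial $B_i$ equals $V=\Omega_1(B)$, since $V$ is irreducible.
Hence $B$ is homocyclic, and each nontrivial factor $B_i/B_{i+1}$ is isomorphic to $V$ as a $G$-module.

We claim that $B=K$.
If not, take a chief factor $M/B$ of $G$ with $M\leqslant K$.
Suppose that $[B,M]\neq1$, and let $i$ be maximal with $[B,M]\leqslant B_i$.
Commutation then induces a nonzero $G$-homomorphism
\[M/B\longrightarrow\Hom(B/B_1,B_i/B_{i+1})\cong\End(V),\]
although $\End(V)$ has no composition factor of dimension $3$.
So $B\leqslant\bfZ(M)$, and $mB\mapsto m^2B_1$ is a well-defined map $M/B\to B/B_1\cong V$ which commutes with $G$.
It sends nonzero vectors to nonzero vectors: if $m\notin B$ and $m^2=b^2$ with $b\in B$, then $mb^{-1}$ is an involution outside $V$.
The stabilizer of a nonzero vector of $V^*$ fixes no nonzero vector of $V$, and therefore $M/B\cong V$.
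For $x,y\in M$ we have $[x,y]^2=[x^2,y]=1$, so commutation gives a $G$-homomorphism from $\Lambda^2(M/B)\cong V^*$ to $V$.
This must be zero.
Thus $M$ is abelian, against the choice of $B$, and the claim follows.

The group $F=\rmA_4$ is faithful on the $3$-dimensional sum-zero submodule of its permutation module $\bbF_2^4$.
Identify this submodule with $V$, so that $F\leqslant\GL(V)=G/K$.
There is an exact sequence
\[\rmH^1(F,\bbF_2)\longrightarrow\rmH^2(F,V)\longrightarrow\rmH^2(F,\bbF_2^4).\]
The first term is $\Hom(\rmA_4,\bbF_2)=0$, and the last is $\rmH^2(\mathrm{C}_3,\bbF_2)=0$ by Shapiro's lemma.
So $\rmH^2(F,V)=0$, and the series $(B_i)$ gives $\rmH^2(F,K)=0$.
The preimage of $F$ in $G$ therefore splits over $K$.
A complement contains an involution outside $V$, a contradiction.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sylow's theorem, every involution of $\overline G$ is the image of an involution of $G$, and two involutions of $G$ with the same image are conjugate.
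Hence the involutions of $\overline G$ are fused, and if they are conjugate then so are those of $G$.
By the Odd Order Theorem, $G$ is solvable exactly when $\overline G$ is.
So we may assume that $\bfO_{2'}(G)=1$.

In view of Lemmas~\ref{lem:reduction} and~\ref{lem:unique}, we may also assume that $V=\{x\in G:x^2=1\}$ is an elementary abelian subgroup of order at least $4$.
It suffices to show that $G$ has a normal Sylow $2$-subgroup $P$.
For then $G=P{:}R$ with $|R|$ odd by the Schur--Zassenhaus theorem, and $G$ is solvable of $2$-length $1$.

The characteristic subgroup $C=\bfC_G(V)$ satisfies the hypotheses of Theorem~\ref{thm:central}, so it has a normal Sylow $2$-subgroup $K$.
Put $H=G/C\leqslant\GL(V)$.
We must prove that $|H|$ is odd, so suppose that it is even.
We first show that
\begin{equation}\label{eq:fixed}
\bfC_V(D)\neq0\quad\text{whenever $D\leqslant H$ has odd order and $|\bfN_H(D)|$ is even.}
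\end{equation}
Let $N$ be the preimage of $\bfN_H(D)$ in $G$.
The preimage of $D$ has the form $K{:}Y$ with $|Y|$ odd, and its complements to $K$ are conjugate.
The Frattini argument gives $N=K\bfN_N(Y)$.
So $\bfN_N(Y)$ has even order and contains an involution $v$, which lies in $V$.
Then $[Y,v]\leqslant Y\cap V=1$, and \eqref{eq:fixed} follows.

The group $A\leqslant\GL(V)$ induced by $\Aut(G)$ is transitive on the nonzero vectors, and $H$ is normal in $A$.
A nontrivial normal subgroup of $A$ fixes no nonzero vector.
Hence $\bfO_2(H)=1$, and $\bfO_{2'}(H)=1$ by~\eqref{eq:fixed}.
So $H$ is nonsolvable.
If $G$ is solvable, this contradiction finishes the proof.

In general, $H^{(\infty)}$ is a nontrivial perfect normal subgroup of the quasisimple group $L=A^{(\infty)}$ of Theorem~\ref{thm:hering}, and so $L\leqslant H$.
By~\eqref{eq:fixed} and Lemma~\ref{lem:linear}, we have $|V|=8$ and $H=\GL_3(2)$.
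Write $C=K{:}Y$, and put $G_0=\bfN_G(Y)$.
Then $V\leqslant G_0$, $G=KG_0$ and $G_0\cap C=\bfC_K(Y)\times Y$.
Thus $G_0/Y$, with its subgroup $VY/Y$, satisfies the hypotheses of Lemma~\ref{lem:GL3}, and has an involution outside $VY/Y$.
Since $|Y|$ is odd, this lifts to an involution of $G$ outside $V$, which is the final contradiction.
\end{proof}

\end{document}
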